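# A short proof of Stacey's conjectures for the contact process on finite trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cranston, Mountford, Mourrat and Valesin determined the asymptotics of the extinction time of the contact process on the $d$-ary tree of height $n$, on both sides of the local survival threshold. We give a short, self-contained proof of their theorems. Above the threshold, one covariance estimate and one recursion replace their four-level argument. Below the threshold, the proof also identifies the limiting constant.

## 1. Introduction

Fix $d\ge2$. Let $\mathbb T$ be the infinite $(d+1)$-regular tree, oriented so that each vertex has one parent and $d$ children. Let $T$ consist of a vertex $o$ and its descendants, and let $T_n$ be the part of $T$ within distance $n$ of $o$. Thus $|T_n|=(d^{n+1}-1)/(d-1)\le 2d^n$.

In the contact process, an infected vertex recovers at rate $1$ and infects each neighbour at rate $\lambda>0$. The process *survives locally* if, when started from $\{o\}$ on $\mathbb T$, it has positive probability of occupying $o$ at arbitrarily large times. Let $\lambda_2$ be the infimum of the rates for which this happens. Write $\tau_n^A$ for the extinction time of the process on $T_n$ started from $A$, and put $\tau_n=\tau_n^{T_n}$.

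**Theorem 1.** *Let $\lambda>\lambda_2$.*

*(a) The ratio $\log \mathbb E[\tau_n]/|T_n|$ converges to a constant in $(0,\infty)$.*

*(b) The variable $\tau_n/\mathbb E[\tau_n]$ converges in law to the exponential distribution of mean $1$.*

*(c) There is $\delta>0$ such that, for every $a>0$ and all sufficiently large $n$,*
$$\min_{\varnothing\ne A\subseteq T_n}\mathbb P\big(\tau_n^A>a\,\mathbb E[\tau_n]\big)>\delta e^{-a}.$$

Let $u(t)$ be the probability that the process on $T$ started from $\{o\}$ occupies $o$ at time $t$. We have $u(s+t)\ge u(s)u(t)$ and $u(t)\ge e^{-t}$. By Fekete's lemma,
$$\alpha:=-\lim_{t\to\infty}t^{-1}\log u(t)\in[0,1]\quad\text{exists, and}\quad u(t)\le e^{-\alpha t}.$$

**Theorem 2.** *Let $\lambda<\lambda_2$. Then $\alpha>0$, and $\tau_n/n\to(\log d)/\alpha$ in probability.*

### Previous work

Stacey [11] proved that $\tau_n$ has order $n$ when $\lambda<\lambda_2$. When $\lambda>\lambda_2$, he proved that it exceeds $\exp(|T_n|^\beta)$ with high probability, for every $\beta<1$. Cranston, Mountford, Mourrat and Valesin [2, Theorems 1.2, 1.5 and 1.6] confirmed his conjectures by proving Theorem 1, and Theorem 2 with an unspecified constant.

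To my knowledge, theirs is the only earlier proof of Theorem 1 for all $\lambda>\lambda_2$. The results for general graphs in [8], and their simplification by Schapira and Valesin [10], require $\lambda$ to exceed the critical value of $\mathbb Z$.

The proof of Theorem 1 in [2] has four levels. It starts from estimates of Salzano and Schonmann [9] and builds two families of good configurations. It then uses an auxiliary Markov chain, analysed in an appendix, to obtain a coupling estimate. The last level turns that estimate into a product inequality for $\mathbb E[\tau_n]$.

### What is new

1. The coupling estimate follows from the Harris and Cauchy–Schwarz inequalities (Lemma 5). The argument applies to any finite connected graph and any $\lambda>0$, and needs no survival estimate.
2. We apply the product inequality to a process that is periodically trimmed to the top of the tree. The loss in the inequality then does not depend on the depth of the rest of the tree. A second use of Lemma 5 supplies the initial estimate. No good configurations or random walk estimates are needed.
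3. Theorem 2 gives the value of the constant, and its proof does not assume Stacey's linear bounds.

The splicing argument for the product inequality and the use of nested subtrees in part (c) come from [2]. Section 2 adapts the branching arguments of Lalley and Sellke [6] and of [9]. These steps are all proved in full below.

### Tools

We use only the graphical construction and its basic properties [7]. Each vertex carries Poisson recovery marks of rate $1$, and each directed edge carries Poisson arrows of rate $\lambda$. We write $(x,s)\to(y,t)$ *in $G$* if a path in $G$ leads forward in time from $(x,s)$ to $(y,t)$, jumping only along arrows and avoiding recovery marks. The default is $G=\mathbb T$. A set written in place of a vertex means "some vertex of the set".

Disjoint space-time regions are independent, and the construction is invariant under time reversal. *Harris's inequality* [4] states that events preserved by adding arrows and deleting recovery marks are positively correlated.

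For all $x,y\in T_n$,
$$\mathbb P\big((x,0)\to(y,1)\text{ in }T_n\big)\ \ge\ p_n:=e^{-1-\lambda}\frac{\lambda^{2n}}{(2n)!}.\tag{1}$$
To see this, follow the geodesic from $x$ to $y$, always taking the first available arrow. The path reaches $y$ by time $1$ with probability at least $\mathbb P(\mathrm{Poisson}(\lambda)\ge2n)$. Given the arrows, it avoids recovery marks up to time $1$ with probability $e^{-1}$. We only need that $\log(1/p_n)=O(n^2)$.

## 2. Returns to the root

**Lemma 3.** *Suppose that $\inf_t u(t)=0$, and let $x,y\in\mathbb T$ be at distance $r$. Then*

*(i) $\mathbb P\big((x,0)\to(y,t)\big)\le d^{-r/2}e^{-\alpha t}$ for all $t>0$;*

*(ii) $\mathbb P\big((x,0)\to(y,t)\text{ for some }t\big)\le d^{-r/2}$.*

*Proof.* Let $o=x_0,x_1,\dots$ be a ray in $T$, and put $q(r,t)=\mathbb P\big((o,0)\to(x_r,t)\text{ in }T\big)$. We first prove the bound in (i) for $q(r,t)$.

Fix $j\ge1$ and build a branching process with ancestor $o$. For $0\le i<j$, the offspring of an individual $v$ of generation $i$ are the descendants $w$ of $v$ at distance $r$ for which
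$$(v,it)\to(w,(i+1)t)\quad\text{and}\quad(w,(2j-i-1)t)\to(v,(2j-i)t),$$
both in the subtree rooted at $v$. Different individuals use disjoint space-time regions. The generation sizes $Z_0,\dots,Z_j$ therefore form a Galton–Watson process, whose offspring law does not depend on $j$. By time reversal its mean is $\mu=d^rq(r,t)^2$. Following the paths out to generation $j$ and back gives
$$u(2jt)\ge\mathbb P(Z_j>0).$$

If $\mu>1$, then $\inf_j u(2jt)>0$. Since $u(2jt+s)\ge e^{-s}u(2jt)$, this contradicts the hypothesis. So $\mu\le1$. The offspring variance is at most $d^r\mu$, so the usual variance formula gives $\mathbb E Z_j^2\le(1+jd^r)\mu^j$. Hence
$$e^{-2\alpha jt}\ge u(2jt)\ge\frac{(\mathbb EZ_j)^2}{\mathbb EZ_j^2}\ge\frac{\mu^j}{1+jd^r}.$$
Letting $j\to\infty$ gives $\mu\le e^{-2\alpha t}$, that is, $q(r,t)\le d^{-r/2}e^{-\alpha t}$.

(i) Let $a_R$ be the probability that $(x,0)\to(y,t)$ in the ball of radius $R$ about $x$. The balls of radius $R$ about $x_R,x_{R+1},\dots$ lie in $T$. Concatenating paths along the ray gives
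$$q(R,1)\,a_R^{\,j}\le q(R+jr,1+jt)\le\big(d^{-r/2}e^{-\alpha t}\big)^j.$$
Take $j$-th roots, let $j\to\infty$, and then let $R\to\infty$.

(ii) Let $b_t$ be the probability that the infection from $x$ reaches $y$ by the integer time $t$. By the strong Markov property, the infection from $o$ reaches $x_{jr}$ by time $jt$ with probability at least $b_t^{\,j}$. It then stays there until the next integer time with probability at least $e^{-1}$. By (i),
$$e^{-1}b_t^{\,j}\le(jt+1)\,d^{-jr/2}.$$
Take $j$-th roots, let $j\to\infty$, and then let $t\to\infty$. ∎

**Corollary 4** (cf. [9, 13]). *If $\lambda>\lambda_2$, then $\inf_t u(t)>0$.*

*Proof.* Whenever $o$ is infected, a given vertex $y$ has at least a fixed positive chance of being infected one time unit later. So on the event of local survival, almost surely every vertex is eventually infected. This contradicts the bound in Lemma 3(ii) for large $r$. ∎

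## 3. Forward and backward paths meet

Let $G$ be a finite graph, $V$ a set of its vertices, and $s\ge1$ an integer. The *trimmed process* $(G,V,s)$ is the contact process on $G$ in which all infection outside $V$ is erased at times $0,s,2s,\dots$.

We count time in *steps* of length $s$. For integers $i\le j$, write $(x,i)\Rightarrow(y,j)$ if $(x,is)\to(y,js)$ in $G$ by a path that lies in $V$ at every multiple of $s$. Taking $V=G$ and $s=1$ gives the ordinary process at integer times.

**Lemma 5.** *Let $W\subseteq V$, and suppose that $\mathbb P\big((x,0)\Rightarrow(y,1)\big)\ge p>0$ for all $x,y\in W$. Let $A,B\subseteq V$, let $t\ge1$ be an integer, and put $X=\{(A,0)\Rightarrow(B,t)\}$. Then for some $j\in\{0,\dots,t-1\}$,*
$$\mathbb P\big((A,0)\Rightarrow(W,j),\ \ (W,j+1)\Rightarrow(B,t),\ \ X^c\big)\le\frac{|W|^2}{\sqrt{pt}}.$$

*Proof.* Fix $x,y\in W$ and put
$$D_j=\{(A,0)\Rightarrow(x,j),\ (y,j+1)\Rightarrow(B,t)\},\qquad E_j=\{(x,j)\Rightarrow(y,j+1)\}.$$
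The events $E_j$ are independent and have a common probability $q\ge p$.

Let $\mathcal F_j$ be generated by all steps except the one from $j$ to $j+1$. Then $D_j\in\mathcal F_j$, and $E_j$ is independent of $\mathcal F_j$. By Harris's inequality, $\operatorname{Cov}(1_X,1_{E_j}\mid\mathcal F_j)\ge0$. On $D_j$ the event $E_j$ implies $X$, so there this conditional covariance equals $q\,\mathbb P(X^c\mid\mathcal F_j)$. Taking expectations,
$$q\,\mathbb P(D_j\cap X^c)\le\operatorname{Cov}(1_X,1_{E_j}).$$
Summing over $j$ and applying Cauchy–Schwarz,
$$\sum_{j<t}\mathbb P(D_j\cap X^c)\le\frac1q\operatorname{Cov}\Big(1_X,\sum_{j<t}1_{E_j}\Big)\le\frac{\sqrt{qt}}{q}\le\sqrt{t/p}.$$
Now sum over $x,y\in W$ and divide by $t$. ∎

The computation is that of the classical $O(\sqrt t)$ bound on the total influence of a monotone function of $t$ bits. Its use here is in the spirit of the uniqueness argument of Aizenman, Kesten and Newman [1].

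Call an interval $[i,j]$ of steps *crossed* if $(V,i)\Rightarrow(V,j)$. Call it a *junction* if, for all $x,y\in V$,
$$(x,i)\Rightarrow(V,j)\ \text{ and }\ (V,i)\Rightarrow(y,j)\quad\text{together imply}\quad(x,i)\Rightarrow(y,j).$$
Two paths running through a junction $[i,j]$ can be spliced: some path agrees with the first up to $i$ and with the second from $j$ on. This has two consequences.

- An interval containing a junction is a junction.
- If two crossed intervals overlap in a junction, their union is crossed.

**Corollary 6.** *Suppose that $\mathbb P\big((x,0)\Rightarrow(y,1)\big)\ge p>0$ for all $x,y\in V$, and let $k\ge1$ be an integer. An interval of length at least $k\lceil9|V|^8/p\rceil$ fails to be a junction with probability at most $e^{-k}$.*

*Proof.* Put $t=\lceil9|V|^8/p\rceil$. Apply Lemma 5 with $W=V$, $A=\{x\}$ and $B=\{y\}$, and sum over $x,y$. This shows that $[0,t]$ fails to be a junction with probability at most $|V|^4/\sqrt{pt}\le1/3$. The given interval contains $k$ independent intervals of length $t$. ∎

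## 4. Proof of Theorem 1

### 4.1. Setting

By Corollary 4, we can fix $\sigma$ with $0<\sigma<\min(e^{-1},\inf_t u(t))$. Call a pair of integers $h\ge0$, $s\ge1$ *admissible* if
$$\mathbb P\big((o,0)\to(o,j)\text{ in }T_h\big)\ge\sigma\qquad\text{for }j=0,1,\dots,s.$$
The pair $(0,1)$ is admissible. For every $s$, the pair $(h,s)$ is admissible once $h$ is large, because these probabilities increase to $u(j)$ as $h\to\infty$.

For an admissible pair, consider the trimmed process $(T_{n+h},T_n,s)$. Let $\zeta_n$ be the least $j$ for which $[0,j]$ is not crossed, and put $M_n=\mathbb E\zeta_n$. For the pair $(0,1)$ we have $\zeta_n=\lceil\tau_n\rceil$.

**The constants $K$ and $\Lambda$ below do not depend on $h$, $s$ or $n$.**

The trimmed process dies if, in the last time unit of a step, every vertex of $T_n$ has a recovery mark and receives no arrow. This has probability at least $e^{-Kd^n}$, for a suitable integer $K$. Hence
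$$M_n\le e^{Kd^n}.\tag{2}$$

For integers $t\ge1$, independence gives $\mathbb P(\zeta_n>kt)\le\mathbb P(\zeta_n>t)^k$. So $M_n\le t\sum_{k\ge0}\mathbb P(\zeta_n>t)^k$, that is,
$$\mathbb P(\zeta_n\le t)\le t/M_n.\tag{3}$$
In the other direction,
$$\text{if }\ \mathbb P(\zeta_n\le j)\le j\varepsilon\ \text{ for all }j\ge1,\quad\text{then }\ M_n\ge\sum_{j\ge0}(1-j\varepsilon)_+\ge\frac1{2\varepsilon}.\tag{4}$$

Finally, $\mathbb P\big((x,0)\Rightarrow(y,1)\big)\ge\sigma p_n$ for all $x,y\in T_n$. Indeed, a path can reach $y$ at time $1$ by (1), and then return to $y$ at time $s$ inside the copy of $T_h$ rooted at $y$. Choose an integer $\Lambda$ so large that
$$L_n:=\Lambda^{n^2}\ge Kd^n\big\lceil9|T_n|^8/(\sigma p_n)\big\rceil\qquad\text{for all }n\ge1.$$
Corollary 6 then gives
$$\mathbb P\big([0,L_n]\text{ is not a junction}\big)\le e^{-Kd^n}.\tag{5}$$

### 4.2. The recursion

**Lemma 7.** *For every admissible pair and every $n\ge1$,*
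$$M_n\ge\frac14\Big(\frac{M_{n-1}}{2L_n}\Big)^d.$$

*Proof.* Write $L=L_n$ and $\varepsilon=(2L/M_{n-1})^d$. The subtrees rooted at the children of $o$ carry $d$ independent copies of the trimmed process of index $n-1$. By (3), a given interval of length $2L$ fails to be crossed with probability at most $\varepsilon$. By (5) and (2), a given interval of length $L$ fails to be a junction with probability at most $e^{-Kd^n}\le M_{n-1}^{-d}\le\varepsilon$.

Suppose that, for each $0\le i<j$, the interval $[iL,(i+2)L]$ is crossed and its second half is a junction. By splicing, $[0,(j+1)L]$ is crossed, so $\zeta_n>j$. Therefore $\mathbb P(\zeta_n\le j)\le2j\varepsilon$, and (4) applies. ∎

### 4.3. The initial estimate

**Lemma 8.** *For every $m\ge1$ there is an admissible pair for which $M_m\ge\frac16\exp(\sigma^2d^m)$.*

*Proof.* Let $W$ be the set of the $d^m$ vertices of $T$ at depth $m$. Put
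$$\varphi(A)=(1-\sigma)^{|A\cap W|},\qquad\varepsilon=(1-\sigma^2)^{d^m}\le\exp(-\sigma^2d^m).$$
First choose $s$ so large that $|W|^2/\sqrt{p_ms}\le\varepsilon$. Then choose $h$ so that $(h,s)$ is admissible. All paths in this proof are in $T_{m+h}$.

The vertices of $W$ are the roots of disjoint copies of $T_h$. So for $A,B\subseteq T_m$ and integers $0\le j<s$, admissibility gives
$$\mathbb P\big((A,0)\not\to(W,j)\big)\le\varphi(A),\qquad\mathbb P\big((W,j+1)\not\to(B,s)\big)\le\varphi(B).$$
Apply Lemma 5 to the ordinary process on $T_{m+h}$, with unit steps, $t=s$ and $p=p_m$. We get
$$\mathbb P\big((A,0)\not\to(B,s)\big)\le\varphi(A)+\varphi(B)+\varepsilon.\tag{6}$$

Now let $B$ be an independent random subset of $W$ that contains each vertex independently with probability $\sigma$. It misses a given set $D$ with probability $\varphi(D)$, and $\mathbb E\varphi(B)=\varepsilon$. Let $\eta_j$ be the infected set of the trimmed process $(T_{m+h},T_m,s)$ after $j$ steps. Averaging (6) over $B$ gives
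$$\mathbb E\big[\varphi(\eta_{j+1})\mid\eta_j=A\big]\le\varphi(A)+2\varepsilon.$$
Start from $\eta_0=T_m$. Since $\varphi(T_m)\le\varepsilon$ and $\varphi(\varnothing)=1$, for $j\ge1$ we have
$$\mathbb P(\zeta_m\le j)\le\mathbb E\varphi(\eta_j)\le3j\varepsilon.$$
Now apply (4). ∎

### 4.4. Part (a)

Put
$$\rho_m=\sum_{n>m}d^{-n}\log\big(4(2L_n)^d\big).$$
This does not depend on $(h,s)$. It tends to $0$ as $m\to\infty$, because $\log L_n=O(n^2)$.

By Lemma 7, the sequence $d^{-n}\log M_n-\rho_n$ is nondecreasing. By (2), it is at most $K$. So for every admissible pair the limit
$$c(h,s)=\lim_{n\to\infty}d^{-n}\log M_n$$
exists and is finite, and $c(h,s)\ge d^{-m}\log M_m-\rho_m$ for every $m$.

Choose $m$ with $\sigma^2>d^{-m}\log6+\rho_m$. The pair supplied by Lemma 8 then has $c(h,s)>0$. Trimming only removes paths, so $\zeta_n\le\lceil\tau_{n+h}\rceil$. Therefore
$$c(0,1)\ge d^{-h}c(h,s)>0.$$
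Since $0\le\lceil\tau_n\rceil-\tau_n\le1$, we conclude that $\log\mathbb E[\tau_n]/|T_n|\to\frac{d-1}{d}\,c(0,1)\in(0,\infty)$. ∎

For the rest of this section take $(h,s)=(0,1)$, so that $\zeta_n=\lceil\tau_n\rceil$.

### 4.5. Part (b)

Let $F_n(j)=\mathbb P(\zeta_n>j)$. For integers $i,j\ge L_n$,
$$F_n(i+j)\le F_n(i)F_n(j)\le F_n(i+j-L_n)+e^{-Kd^n}.\tag{7}$$
The first inequality follows from independence. For the second, apply Harris's inequality to the crossings of $[0,i]$ and $[i-L_n,i+j-L_n]$, and apply (5) to their overlap.

By Markov's inequality and independence, $F_n(k\lceil2M_n\rceil)\le2^{-k}$. Thus the variables $\zeta_n/M_n$ are uniformly integrable, and every subsequential limit law has mean $1$.

Let $F$ be the tail function of such a law. By part (a), $L_n/M_n\to0$. So (7) gives $F(a+b)=F(a)F(b)$ whenever $a$, $b$ and $a+b$ are positive continuity points of $F$. By right-continuity, the identity holds for all $a,b\ge0$. As the mean is $1$, this forces $F(a)=e^{-a}$. Since $M_n\to\infty$, replacing $\zeta_n$ by $\tau_n$ does not change the limit. ∎

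### 4.6. Part (c)

By monotonicity it suffices to treat $A=\{x\}$. Put $b_n=\min_{x\in T_n}\mathbb P(\tau_n^x>L_n)$.

If $\tau_n^x>L_n$ and $[0,L_n]$ is a junction, the processes started from $\{x\}$ and from $T_n$ agree at time $L_n$. In that case $\tau_n^x=\tau_n$. So (5) and Harris's inequality give, for every $t$,
$$\mathbb P(\tau_n^x>t)\ge\mathbb P(\tau_n^x>L_n,\ \tau_n>t)-e^{-Kd^n}\ge b_n\,\mathbb P(\tau_n>t)-e^{-Kd^n}.\tag{8}$$
By part (b), it remains to show that $\liminf b_n>0$. We can then take $t=a\,\mathbb E[\tau_n]$ and $\delta=\frac12\liminf b_n$.

Every vertex of $T_{n+1}$ lies in a copy of $T_n$ inside $T_{n+1}$. Hence (8) with $t=L_{n+1}$, together with (3) and part (a), gives
$$b_{n+1}\ge b_n-L_{n+1}/M_n-e^{-Kd^n}\ge b_n-e^{-c'd^n}$$
for some $c'>0$ and all large $n$. Also, by (1), a union bound and (3), for all large $N$,
$$b_N\ge p_N\max_{y\in T_N}\mathbb P(\tau_N^y>L_N)\ge\frac{p_N\,\mathbb P(\tau_N>L_N)}{|T_N|}\ge\frac{p_N}{4d^N}.$$
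Therefore
$$\liminf_{n\to\infty}b_n\ge\frac{p_N}{4d^N}-\sum_{n\ge N}e^{-c'd^n}.$$
The right side is positive for large $N$, since $\log(1/p_N)=O(N^2)$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

At any rate below $\lambda_2$ there is no local survival, so $\mathbb P\big((o,0)\to(o,t)\big)\to0$. Thus Lemma 3 applies. Moreover, an infection at $z$ has a fixed positive chance of occupying $o$ one time unit later. It follows that
$$\mathbb P\big((o,0)\to(z,t)\big)\to0\quad\text{as }t\to\infty,\text{ for each }z\in\mathbb T.\tag{9}$$

### 5.1. The upper and lower bounds

Apply Lemma 3(i), and group pairs of vertices by the depth $k$ of their last common ancestor:
$$\mathbb P(\tau_n>t)\le e^{-\alpha t}\sum_{x,y\in T_n}d^{-\operatorname{dist}(x,y)/2}\le e^{-\alpha t}\sum_{k=0}^nd^k\Big(\sum_{i=0}^{n-k}d^{i/2}\Big)^2\le16(n+1)\,d^ne^{-\alpha t}.$$
So $\mathbb P(\tau_n>bn)\to0$ whenever $b\alpha>\log d$.

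Now let $b>0$ satisfy $b\alpha<\log d$, and choose $\beta>\alpha$ with $b\beta<\log d$. By the definition of $\alpha$, there are $s>0$ and $h$ such that
$$\mathbb P\big((o,0)\to(o,s)\text{ in }T_h\big)\ge e^{-\beta s}.$$
Concatenating such paths gives $\mathbb P(\tau_h>t)\ge e^{-\beta(t+s)}$ for all $t\ge0$. Since $T_n$ contains $d^{n-h}$ disjoint copies of $T_h$,
$$\mathbb P(\tau_n\le bn)\le\exp\big(-d^{n-h}e^{-\beta(bn+s)}\big)\to0.$$

### 5.2. Positivity of $\alpha$

It remains to show that $\alpha>0$. This is known from the work of Lalley and Sellke [6] and Lalley [5]. We give a short proof for completeness. Its first step is an analogue of a percolation inequality [3, Theorem 2.38]. The device of transforming a harmonic function while changing the rates appears in Swart [12].

Fix $\lambda'\in(\lambda,\lambda_2)$ and $z\in\mathbb T$. For a finite set $A$, let $g(A)$ be the probability that the process on $\mathbb T$ with rate $\lambda'$, started from $A$, ever occupies $z$. If $z\notin A$, conditioning on the first jump gives
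$$\lambda'\sum_{x\in A,\ y\sim x}\big[g(A\cup\{y\})-g(A)\big]=\sum_{x\in A}\big[g(A)-g(A\setminus\{x\})\big].\tag{10}$$
If $y$ has a neighbour in $A$, then $g(A)\ge\frac{\lambda'}{1+\lambda'}\,g(\{y\})$. Hence, with $\kappa=2+1/\lambda'$,
$$g(A)\le g(A\cup\{y\})\le g(A)+g(\{y\})\le\kappa\,g(A).$$

Choose $\gamma>1$ with $\lambda\gamma\kappa^{\gamma-1}\le\lambda'$. We have the elementary inequalities
$$\lambda(b^\gamma-a^\gamma)\le\lambda'a^{\gamma-1}(b-a)\quad(0\le a\le b\le\kappa a),\qquad a^\gamma-b^\gamma\ge a^{\gamma-1}(a-b)\quad(0\le b\le a).$$
Multiply (10) by $g(A)^{\gamma-1}$ and apply these with $a=g(A)$. This gives
$$\lambda\sum_{x\in A,\ y\sim x}\big[g(A\cup\{y\})^\gamma-g(A)^\gamma\big]\le\sum_{x\in A}\big[g(A)^\gamma-g(A\setminus\{x\})^\gamma\big].$$
So $g^\gamma$, evaluated along the process with rate $\lambda$ and stopped when $z$ is infected, is a bounded supermartingale. By optional stopping, and Lemma 3(ii) at rate $\lambda'$, the process with rate $\lambda$ satisfies
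$$\mathbb P\big((o,0)\to(z,t)\text{ for some }t\big)\le g(\{o\})^\gamma\le d^{-\gamma\operatorname{dist}(o,z)/2}.\tag{11}$$

Define the level $\ell$ on $\mathbb T$ by $\ell(o)=0$ and $\ell(\text{child})=\ell(\text{parent})+1$. As in [7, Section I.4], consider
$$\Phi(t)=\sum_{z\in\mathbb T}d^{-\ell(z)/2}\,\mathbb P\big((o,0)\to(z,t)\big).$$
A union bound over the position at time $s$, together with homogeneity, gives $\Phi(s+t)\le\Phi(s)\Phi(t)$.

At most $d^{r-i}$ vertices are reached from $o$ by $i$ moves to a parent followed by $r-i$ moves to a child. Each has weight $d^{-(r-2i)/2}$. So the sphere of radius $r$ has total weight at most $(r+1)d^{r/2}$. Since $\gamma>1$, it follows from (9), (11) and dominated convergence that $\Phi(t)\to0$.

Choose $t$ with $\Phi(t)<1$. Then $u(jt)\le\Phi(jt)\le\Phi(t)^j$ for all $j$, so $\alpha>0$. This completes the proof of Theorem 2. ∎
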